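# Witnessing Genuine Multipartite Entanglement in Quenched Qubit Registers of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genuine multipartite entanglement (GME) has been observed after a quench of a 20-ion register, but only in groups of up to five qubits. We derive witnesses without this size limit. First, we find the exact biseparability threshold of the symmetric average Bell fidelity for every number of qubits. No state of five or more qubits reaches the previously known threshold, whereas Dicke states of every size exceed the exact one. Second, we give a closed-form criterion that detects genuine $N$-partite entanglement in the long-range $XY$ quench for every $N$. At early times, the marginals of neighbouring pairs suffice. With $4N-3$ fixed settings, the ideal state is detected at all but isolated times, and at suitable times a preparation infidelity independent of $N$ is tolerated. For nearest-neighbour couplings, we prove that 20-qubit GME is detected at preparation error rates above the reported experimental one.

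## I. Introduction

Genuine multipartite entanglement is a standard benchmark for the control of a quantum register [1]. For states with a special structure, its detection is well developed. Stabiliser methods have certified cluster states of 51 qubits [2] and can be restricted to few-body measurements [3]. Two-body correlations detect Dicke states [4–6] and specially constructed chain states [7].

The states produced by many-body dynamics are harder to treat. Friis *et al.* [8] evolved a 20-qubit Néel state under a long-range $XY$ Hamiltonian and applied two kinds of witness. An analytical one, the symmetric average Bell fidelity, revealed GME of three neighbours. Whether it can detect any state of five or more qubits was left open. Witnesses found by semidefinite programming reached five neighbours, and larger groups were out of reach even for the ideal state. More recently, Zhang *et al.* [9] built witnesses from approximately evolved stabilisers. For the long-range quench, their GME witnesses were obtained numerically for up to 11 qubits grouped into three parties.

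In this paper, we address both problems of Ref. [8] analytically and for any number of qubits, with each qubit counted as a separate party.

Section II describes the system. Section III gives the exact Bell-fidelity thresholds. Section IV introduces a criterion based on coherences between neighbours and applies it to the quench. Section V discusses the scope of the results. The proofs are in Appendices A and B.

## II. Setup

We consider a chain of $N\ge3$ qubits with Hamiltonian ($\hbar=1$)

$$H=\sum_{i<j}J_{ij}(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+),\tag{1}$$

where $J$ is real and symmetric with zero diagonal. The uniform field of Ref. [8] commutes with $H$ and with our initial states, so we omit it. We write

$$J_{\min}=\min_i|J_{i,i+1}|>0,\qquad \Lambda=\max_i\sum_j|J_{ij}|.$$

For couplings decaying as $|i-j|^{-\alpha}$ with $\alpha>1$, the quantity $\Lambda$ is bounded independently of $N$. The experiment had $\alpha\approx1.1$.

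The ideal state is $|\psi(t)\rangle=e^{-iHt}|\nu\rangle$, where $|\nu\rangle=|1,0,1,\ldots\rangle$. To model imperfect preparation, we flip each qubit of $|\nu\rangle$ independently with probability $\varepsilon<1/2$. We call the evolved mixture $\rho_\varepsilon(t)$ and set $r=\varepsilon/(1-\varepsilon)$. The 829 correct preparations in 1000 attempts reported in Ref. [8] correspond to $\varepsilon\approx0.93\%$.

A state is biseparable if it is a mixture of pure states that each factorise across some bipartition. Otherwise it is GME.

## III. GME Witnesses Based on Average Bell Fidelities

For a group of $k$ qubits, let

$$s_{ij}=|\langle\tilde X_i\tilde X_j\rangle|+|\langle\tilde Y_i\tilde Y_j\rangle|+|\langle\tilde Z_i\tilde Z_j\rangle|,$$

where the tildes denote Pauli operators in arbitrary local frames. The symmetric average Bell fidelity of Ref. [8] is the average of $(1+s_{ij})/4$ over all pairs:

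$$\bar{\mathcal F}^{(k)}_{\rm Bell}=\frac12+\frac{E}{2k(k-1)},\qquad E=\sum_{i<j}(s_{ij}-1).\tag{2}$$

Because of the absolute values, maximising it amounts to comparing exponentially many Hamiltonians, one for each pattern of signs. We reduce this task to a single tridiagonal matrix $T$, defined for $h\ge0$ and $\ell=0,\ldots,\lfloor n/2\rfloor$ by

$$(Tv)_\ell=2\ell v_\ell+(n-2\ell)(n-2\ell-1)(v_{\ell+1}-v_\ell)+4h\ell(v_{\ell-1}-v_\ell).\tag{3}$$

Let $\lambda(n,h)$ be its largest eigenvalue, and write $\lambda_n=\lambda(n,1)$. In Appendix A we prove that, for every $k\ge3$,

$$\max_{\text{biseparable}}\bar{\mathcal F}^{(k)}_{\rm Bell}=\frac12+\frac{\lambda_{k-1}}{2k(k-1)},\tag{4}$$

$$\max_{\text{all states}}\bar{\mathcal F}^{(k)}_{\rm Bell}=\frac12+\frac{\lfloor k/2\rfloor}{k(k-1)},\tag{5}$$

and

$$k-\tfrac14-\sqrt{2k}\;\le\;\lambda_{k-1}\;\le\;k+1-\sqrt{2k+1}.\tag{6}$$

The Dicke state with $\lfloor k/2\rfloor$ excitations attains Eq. (5). Both maxima are unchanged if the frames are optimised separately for each pair.

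| $k$ | Threshold of Ref. [8] | Exact threshold | Maximum over all states |
|---|---|---|---|
| 3 | 0.5727 | $(2+\sqrt2)/6\approx0.5690$ | 2/3 |
| 4 | 0.5915 | $(4+\sqrt7)/12\approx0.5538$ | 2/3 |
| 5 | 0.6098 | 0.5514 | 3/5 |
| 6 | 0.6220 | 0.5449 | 3/5 |
| 20 | 0.6647 | between 0.5176 and 0.5193 | 10/19 |

This settles the first open question. For $k\ge5$, the earlier threshold $\frac14(1+\sqrt3)-\frac1{2k}(\sqrt3-1)$ exceeds $3/5$, so no state reaches it. On the other hand, Eq. (6) gives $\lambda_{k-1}<k-1\le2\lfloor k/2\rfloor$. With the exact threshold, the same measured quantity therefore detects GME for every $k$.

Collective-spin witnesses for Dicke states [4,5] concern one fixed pattern of signs. For the singlet and triplet patterns, the upper bound in Eq. (5) also follows from the sharp graph bounds of Bakshi *et al.* [10]. We adapt their idea of projecting an eigenvector onto an edge. The additional step needed for Eq. (4) is an exact comparison that allows arbitrary Bell states together with arbitrary local field directions.

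## IV. GME Witnesses Based on Bond Coherences

The witness above is suited to states in which all pairs are correlated. The quench mainly correlates neighbours, so we now construct a criterion adapted to it.

Let $\rho$ be any state of $k$ consecutive qubits, with Néel population $p_0=\langle\nu|\rho|\nu\rangle>0$. Order each of the $k-1$ neighbouring pairs, or *bonds*, so that its Néel configuration reads $|10\rangle$. For each bond $e$, choose any subset of the other qubits as *heralds*, and let $\Pi_e$ project these onto their Néel values. From the unnormalised two-qubit state $\sigma_e=\mathrm{Tr}_{\setminus e}(\Pi_e\rho)$, define

$$u_e=\langle10|\sigma_e|10\rangle,\qquad c_e=\langle10|\sigma_e|01\rangle,\qquad \Delta_e=u_e\langle01|\sigma_e|01\rangle-|c_e|^2.$$

Let $p_+$ ($p_-$) be the probability that, in a $Z$ measurement of all $k$ qubits, some bond reads $11$ ($00$) while its heralds show their Néel values. Finally, set $\eta=p_0/\max_eu_e$.

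We show in Appendix B.I that every biseparable state satisfies

$$\boxed{\;\min_e|c_e|\;\le\;\frac{\sqrt{p_+p_-}}{\eta}+\sqrt{\frac1\eta\sum_e\Delta_e}\;}\tag{7}$$

A violation certifies genuine $k$-partite entanglement. It also implies that the genuine multipartite negativity [11] used in Ref. [8] is positive. No symmetry or model of the state is assumed, and no simulation or optimisation is needed to evaluate the criterion.

We use two choices of heralds.

- **No heralds.** One needs the marginals of neighbouring pairs and the global $Z$ statistics. The 27 settings of Ref. [8] provide both.
- **Full heralding.** All other qubits are heralds. Then $\eta=1$, and $p_\pm$ are the probabilities of finding $|\nu\rangle$ with one excitation added or removed. One measures $Z^{\otimes k}$ and, for each bond, $XX$, $XY$, $YX$ and $YY$ with $Z$ elsewhere. This gives $4k-3$ settings.

Appendices B.II–B.V establish the following four statements. The first three hold for arbitrary couplings, including long-range and inhomogeneous ones.

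**(i) Detection with the existing settings.** Without heralds, every group of $k$ consecutive qubits of $|\psi(t)\rangle$, for any $3\le k\le N$, violates Eq. (7) when

$$0<t\le\frac{J_{\min}}{3k\Lambda^2}.\tag{8}$$

**(ii) Detection throughout the dynamics.** Let $|\nu^e\rangle$ be $|\nu\rangle$ with bond $e$ swapped, and put $A_0=\langle\nu|\psi(t)\rangle$ and $A_e=\langle\nu^e|\psi(t)\rangle$. With full heralding, the $N$-qubit state $\rho_\varepsilon(t)$ violates Eq. (7) if

$$\min_e|A_0A_e|>r\left(\tfrac N2+\sqrt{N-1}+r\right).\tag{9}$$

The left-hand side is positive at all times outside a discrete set.

**(iii) Tolerance of a constant preparation infidelity.** With full heralding, $\rho_\varepsilon(t)$ violates Eq. (7) if

$$0<t\le\frac{J_{\min}}{10^4\Lambda^2}\qquad\text{and}\qquad r\le\frac{J_{\min}t}{13N}.\tag{10}$$

For $\alpha>1$, this time window does not close as $N\to\infty$. At a fixed time within it, the tolerated infidelity $1-(1-\varepsilon)^N$ stays bounded away from zero.

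**(iv) Realistic preparation errors.** Let $N$ be even, and let only neighbours be coupled, with $|J_{i,i+1}|\le J_{\max}$. With full heralding at $t=\pi/(8J_{\max})$, the state $\rho_\varepsilon(t)$ violates Eq. (7) if

$$\frac{\pi J_{\min}}{8J_{\max}}>\frac{3r}{2}\left(\tfrac N2+\sqrt{N-1}\right)+2r^2.\tag{11}$$

At this time, $p_0\ge(1-\varepsilon)^N2^{-(N-1)/4}$.

As an example of (iv), take $N=20$ and $J_{\max}=1.25J_{\min}$, the inhomogeneity reported in Ref. [8]. The left-hand side of Eq. (11) exceeds $0.314$. The right-hand side is below $0.307$ for all $\varepsilon\le1.4\%$. Genuine 20-partite entanglement is thus detected up to about one and a half times the reported preparation error rate. At the reported rate, $p_0>0.03$.

## V. Discussion and Conclusion

We have determined the optimal threshold of the symmetric average Bell fidelity for every group size. We have also shown that GME of the entire quenched register can be witnessed with elementary postprocessing. Within the family of states studied in Ref. [8], the limit of five qubits can therefore be removed.

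These results are theoretical. We have not reanalysed the data of Ref. [8] and do not claim that 20-qubit GME was present in that experiment. Statement (i) concerns ideal states at early times, and the constants in (iii) serve only to establish the scaling. We have proved tolerance of percent-level errors at $N=20$ only for nearest-neighbour couplings and independent preparation flips. Errors during the evolution and readout remain to be assessed.

Full heralding also has a statistical cost, since $p_0$ generally falls exponentially with $N$ at fixed $t$. Equation (7) allows intermediate choices of heralds, and finding the best choice for a given number of runs is a natural next step.

## Appendix A: Exact Bounds on the Average Bell Fidelity

### A.I Framework

For a state of $n$ qubits, define $E$ as in Eq. (2), and let $M$ be the sum of the lengths of the single-qubit Bloch vectors.

Each $s_{ij}$ is the expectation value of $\pm\tilde X\tilde X\pm\tilde Y\tilde Y\pm\tilde Z\tilde Z$ for suitable signs. This operator equals $4P-1$ or $1-4P$, where $P$ projects onto a maximally entangled state. Only the first form allows $s_{ij}>1$. Similarly, the length of the $i$th Bloch vector is $2\langle Q_i\rangle-1$ for some rank-one qubit projector $Q_i$.

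Let $G$ be the set of pairs with $s_{ij}>1$. For $h\ge0$ we then have $E+h(M-n)\le\langle K\rangle$, where

$$K=\sum_{e\in G}(4P_e-2)+2h\sum_i(Q_i-1).\tag{A1}$$

No relation between the frames of different pairs has been used.

### A.II Reduction to a Tridiagonal Matrix

We claim that, for any $G$ and any such projectors,

$$K\le\lambda(n,h).\tag{A2}$$

Call $|D\rangle$ an *$\ell$-dimer state* if it is a normalised product of $\ell$ maximally entangled states on disjoint pairs (the dimers) and pure states of the other $n-2\ell$ qubits. Each projector in Eq. (A1) maps such a state to a multiple of another one.

| Projector | Modulus of the factor | Dimers afterwards |
|---|---|---|
| $P_e$, with $e$ a dimer | $\le1$ | $\ell$ |
| $P_e$, with $e$ joining a dimer to a qubit outside it | $1/2$ | $\ell$ |
| $P_e$, with $e$ joining two unpaired qubits | $\le1/\sqrt2$ | $\ell+1$ |
| $Q_i$, with $i$ unpaired | $\le1$ | $\ell$ |
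| $Q_i$, with $i$ in a dimer | $1/\sqrt2$ | $\ell-1$ |

The second row is the identity underlying teleportation and entanglement swapping.

Let $K|\phi\rangle=\mu|\phi\rangle$, and let $o_\ell$ be the maximum of $|\langle\phi|D\rangle|$ over all $\ell$-dimer states. Product states span the space, so $o_0>0$. Every two-qubit product state is $1/\sqrt2$ times a sum of two maximally entangled states. Hence

$$o_\ell\le\sqrt2\,o_{\ell+1}\qquad(\ell<\lfloor n/2\rfloor).\tag{A3}$$

Choose $D$ attaining $o_\ell$. The operator $K+2|G|+2hn$ is a non-negative combination of projectors. Applying the triangle inequality to its matrix element between $\phi$ and $D$ gives

$$\mu o_\ell\le\sum_{e\in G}\bigl(4|\langle\phi|P_e|D\rangle|-2o_\ell\bigr)+2h\sum_i\bigl(|\langle\phi|Q_i|D\rangle|-o_\ell\bigr).$$

The first three rows of the table contribute at most $2o_\ell$, $0$ and $2\sqrt2o_{\ell+1}-2o_\ell$ per pair. These bounds are non-negative by Eq. (A3), so we may sum them over all pairs instead of over $G$:

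$$\mu o_\ell\le2\ell o_\ell+\binom{n-2\ell}{2}\bigl(2\sqrt2o_{\ell+1}-2o_\ell\bigr)+4h\ell\Bigl(\frac{o_{\ell-1}}{\sqrt2}-o_\ell\Bigr).$$

With $v_\ell=2^{\ell/2}o_\ell$, this reads $\mu v\le Tv$ componentwise. The vector $v$ is non-negative and nonzero, and $T$ has non-negative off-diagonal entries. The Perron–Frobenius theorem gives $\mu\le\lambda(n,h)$, which proves Eq. (A2).

The bound is attained. Let $G$ contain all pairs, let each $P_e$ project onto $|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$, and let each $Q_i$ project onto $|{\uparrow}\rangle$. Define $\Omega_\ell$ as the average over qubit permutations of

$$(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)^{\otimes\ell}\otimes|{\uparrow}\rangle^{\otimes(n-2\ell)}.$$

All factors in the table are now positive and take their largest values, so $K\Omega_\ell=\sum_jT_{\ell j}\Omega_j$. The $\Omega_\ell$ are linearly independent, because the largest number of down spins in $\Omega_\ell$ is exactly $2\ell$. Thus $\lambda(n,h)$ is an eigenvalue of $K$ with a permutation-symmetric eigenvector.

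On the symmetric subspace, $X_iX_j+Y_iY_j+Z_iZ_j=1$. There this $K$ equals $n-4L_y^2+h(2L_z-n)$, where $\vec L$ is a spin of size $n/2$. Writing $E'=n-4\langle L_y^2\rangle$ and $m=2\langle L_z\rangle$, we conclude that every $n$-qubit state obeys

$$E+hM\le\lambda(n,h)+hn=\max_{\text{spin states}}(E'+hm).\tag{A4}$$

We may take $m\ge0$, since a rotation about $y$ reverses its sign and leaves $E'$ unchanged.

For $h=0$, the matrix $T$ is triangular, and $\lambda(n,0)=2\lfloor n/2\rfloor$. The Dicke state with $\lfloor n/2\rfloor$ excitations satisfies

$$\sum_{i<j}\langle X_iX_j+Y_iY_j-Z_iZ_j-1\rangle=n-\Bigl\langle\bigl(\textstyle\sum_iZ_i\bigr)^2\Bigr\rangle=2\lfloor n/2\rfloor.$$

This proves Eq. (5).

### A.III Estimates of the Eigenvalue

For the upper bound we use the uncertainty relation, as in Ref. [12]. Put $y=4\langle L_y^2\rangle$. Then

$$m^2\le4\langle L_x^2\rangle\,y\le y\,[n(n+2)-y-m^2].$$

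In terms of $u=1+y=n+1-E'$, this becomes

$$n^2-m^2\ge u+\frac{(n+1)^2}{u}-2(n+1).$$

Maximising over $u>0$ gives, for every $\kappa>0$,

$$E'-\kappa(n^2-m^2)\le(n+1)g(\kappa),\qquad g(\kappa)=\bigl(\sqrt{1+\kappa}-\sqrt\kappa\bigr)^2.\tag{A5}$$

The function $g$ is decreasing. For $n=k-1$ we have $n-m\ge(n^2-m^2)/(2k)$, and hence

$$\lambda_{k-1}\le k\,g\bigl(\tfrac1{2k}\bigr)=k+1-\sqrt{2k+1}.$$

For the lower bound, take $v_\ell=(1-z)^{-\ell}$ with $0<z\le1/2$. Set $x=z/(1-z)$ and $j=n-2\ell$. At $h=1$,

$$\frac{(Tv)_\ell}{v_\ell}=(n-j)(1-2z)+j(j-1)x\ge n(1-2z)-\frac{(1-2z+x)^2}{4x}.$$

The last fraction equals $\frac1{4z(1-z)}-1+z(1-z)$, which is at most $\frac1{4z}-\frac34+2z$. The Perron–Frobenius theorem now gives

$$\lambda_{k-1}\ge k-\tfrac14-2kz-\tfrac1{4z}.$$

The choice $z=1/\sqrt{8k}$ completes the proof of Eq. (6).

For $n=2,3,4,5$ and $h=1$, the characteristic polynomials of $T$ are

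$$\lambda^2+4\lambda-4,\quad \lambda^2+8\lambda-12,\quad \lambda^3+20\lambda^2+48\lambda-192,\quad \lambda^3+32\lambda^2+144\lambda-640.$$

They give the exact thresholds for $k\le6$ in Sec. III. In particular, $\lambda_3=2\sqrt7-4>1$, $\lambda_4>2$ and $\lambda_5>2.6$.

### A.IV Comparison of the Bipartitions

Since $E$ is convex in the state, it suffices to consider pure product states across a bipartition $A|B$. Let the parts have sizes $a\le b$, with $a+b=k$. For a pair crossing the cut, the Cauchy–Schwarz inequality bounds $s_{ij}$ by the product of the two Bloch-vector lengths. Therefore

$$E\le E_A+E_B+M_AM_B-ab.\tag{A6}$$

For $a=1$, Eq. (A4) gives $E\le\lambda_{k-1}$. Equality holds for $|{\uparrow}\rangle$ tensored with the symmetric eigenvector of Appendix A.II at $h=1$. It remains to show that no cut with $a\ge2$ gives more.

Apply Eq. (A4) to $A$ with $h=M_B$, and then to $B$ with $h=m_A$. This replaces both factors by spin states without decreasing the right-hand side of Eq. (A6). Next,

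$$ab-m_Am_B\ge\frac b{2a}(a^2-m_A^2)+\frac a{2b}(b^2-m_B^2),$$

so Eq. (A5) yields

$$E\le\Gamma(a,b):=(a+1)\,g\bigl(\tfrac b{2a}\bigr)+(b+1)\,g\bigl(\tfrac a{2b}\bigr).\tag{A7}$$

The following cases cover all cuts with $a\ge2$.

*Case $k=4$.* Here we use $\lambda(2,h)+2h=2\sqrt{1+h^2}$ directly. With $h=M_A$, Eq. (A4) gives

$$E_A+\tfrac12M_A^2\le2\sqrt{1+M_A^2}-\tfrac12M_A^2\le\tfrac52.$$

The same holds for $B$, so Eq. (A6) gives $E\le1<\lambda_3$.

*Case $k=5,6$.* We have $\Gamma(2,3)<1.96<\lambda_4$. Both $\Gamma(2,4)$ and $\Gamma(3,3)$ are below $2.43<\lambda_5$.

*Case $k\ge7$, $a=2$.* Put $s=\sqrt{k-1}\ge\sqrt6$. Since $3g(5/4)<0.44$,

$$\Gamma(2,k-2)<k+1.44-2s-\frac2{s+1}.$$

This is below the lower bound in Eq. (6) if $2s+\frac2{s+1}-\sqrt{2s^2+2}\ge1.69$. That expression is increasing for $s\ge\sqrt6$ and exceeds $1.73$ at $s=\sqrt6$.

*Case $k=7,8$, $a\ge3$.* The values $\Gamma(3,4)$, $\Gamma(3,5)$ and $\Gamma(4,4)$ are all below $2.9$, while Eq. (6) gives $\lambda_{k-1}>3$.

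*Case $k\ge9$, $a\ge3$.* We use $g(\frac b{2a})\le2-\sqrt3$ and $b[1-g(\frac a{2b})]=\sqrt{a(2k-a)}-a$ to obtain

$$k+2-\Gamma(a,b)\ge\sqrt3-1+\sqrt{a(2k-a)}-(2-\sqrt3)a.$$

The right-hand side increases with $a$ for $a\le k/2$, so it is at least $\sqrt{6k-9}-0.08$. For $k\ge9$ this exceeds $\frac94+\sqrt{2k}$. By Eq. (6), $\Gamma(a,b)<\lambda_{k-1}$.

This completes the proof of Eq. (4).

## Appendix B: The Bond Criterion and Its Violation

### B.I Derivation of the Criterion

Every bipartition of a chain cuts at least one bond. A biseparable state can therefore be written as $\rho=\sum_e\rho^{(e)}$, where $\rho^{(e)}$ is a sum of unnormalised states that each have positive partial transpose across some cut through $e$. This is the only property we use, so the argument also covers all PPT mixtures in the sense of Ref. [11].

Let $\sigma_e'$, $u_e'$ and $c_e'$ be the quantities of bond $e$ evaluated on $\rho^{(e)}$. Then $0\le\sigma_e'\le\sigma_e$. Since $\Pi_e$ is diagonal, $\sigma'_e$ has positive partial transpose. As in Refs. [13,14], its coherence is bounded by its populations:

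$$|c_e'|^2\le\langle00|\sigma_e'|00\rangle\langle11|\sigma_e'|11\rangle\le p_-(\rho^{(e)})\,p_+(\rho^{(e)}).$$

The functionals $p_\pm$ are linear, so the Cauchy–Schwarz inequality gives

$$\sum_e|c_e'|\le\sqrt{p_+p_-}.\tag{B1}$$

Testing pairs after measuring the remaining parties is an idea used in Refs. [15,16]. Here the pairs may be only weakly entangled, and we use $\Delta_e$ to control how much a component of the mixture can differ from the whole.

The vector $|w\rangle=|01\rangle-(c_e/u_e)|10\rangle$ satisfies $\langle w|\sigma_e|w\rangle=\Delta_e/u_e$. With $q_e=u_e'/u_e$, we find

$$|c_e'-q_ec_e|^2=|\langle10|\sigma_e'|w\rangle|^2\le u_e'\langle w|\sigma_e'|w\rangle\le q_e\Delta_e.$$

Thus $q_e|c_e|\le|c_e'|+\sqrt{q_e\Delta_e}$. Summing over bonds and writing $q=\sum_eq_e$ gives

$$q\min_e|c_e|\le\sqrt{p_+p_-}+\sqrt{q\textstyle\sum_e\Delta_e}.$$

Finally, $u_e'\ge\langle\nu|\rho^{(e)}|\nu\rangle$ implies $q\ge\eta$. Dividing by $q$ proves Eq. (7).

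### B.II Detection without Heralds

Put $\tau=\Lambda t$, and let $F_i$ project qubit $i$ onto the opposite of its Néel value. We have $\|F_iH(1-F_i)\|\le\Lambda$, so $|\frac d{dt}\langle F_i\rangle|\le2\Lambda\sqrt{\langle F_i\rangle}$. Hence $\|F_i\psi(t)\|\le\tau$. For a group of $k$ qubits, it follows that

$$\eta\ge p_0\ge1-k\tau^2,\qquad p_\pm\le k\tau^2.\tag{B2}$$

Fix a bond $e$ with coupling $J_e$, and set $\theta=J_et$. Expand the full state as $\psi=\sum_{x,y}|xy\rangle\otimes\psi_{xy}$, and define

$$\chi=\cos\theta\,\psi_{01}+i\sin\theta\,\psi_{10}.$$

This is the component of $\psi$ along $|\xi\rangle=\cos\theta|01\rangle-i\sin\theta|10\rangle$, which evolves under the bond Hamiltonian alone. Consequently,

$$i\dot\chi=H_{\rm rest}\chi+\langle\xi|V|\psi\rangle,$$

where $H_{\rm rest}$ acts on the other qubits and $V$ couples them to the bond.

We have $\|V\|\le2\Lambda$. Only $\psi_{00}$ and $\psi_{11}$ contribute to the last term, and each has norm at most $\tau$. Integrating from $\chi(0)=0$ gives $\|\chi\|\le\sqrt2\tau^2$.

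The $\{10,01\}$ block of $\sigma_e$ has trace at most one and smallest eigenvalue at most $\|\chi\|^2$. Taking also the inner product of $\chi$ with $\psi_{10}$, we obtain

$$\Delta_e\le2\tau^4,\qquad|c_e|\ge p_0|\sin\theta|-\sqrt2\tau^2.\tag{B3}$$

Under Eq. (8), $\tau\le1/(3k)$. Hence $p_0\ge26/27$ and $p_0|\sin\theta|\ge0.95J_{\min}t$. The correction in Eq. (B3) and the right-hand side of Eq. (7) add up to at most

$$\Bigl(\sqrt2+\tfrac{27}{26}k+\sqrt{\tfrac{27}{13}(k-1)}\Bigr)\tau^2\le2.2\,k\tau^2<0.74J_{\min}t.$$

This proves (i).

### B.III Arbitrary Times

Write $P_\varepsilon=(1-\varepsilon)^N$. An initial configuration with $j$ flips has weight $P_\varepsilon r^j$, and the evolution preserves the spectrum within each excitation sector.

Outside the sector of $|\nu\rangle$, all eigenvalues are at most $P_\varepsilon r$. Hence $\sqrt{p_+p_-}\le P_\varepsilon rN/2$.

Inside that sector, the state is $P_\varepsilon|\psi(t)\rangle\langle\psi(t)|$ plus an orthogonal part of norm at most $P_\varepsilon r^2$. It follows that $|c_e|\ge P_\varepsilon(|A_0A_e|-r^2)$. Eigenvalue interlacing gives $\Delta_e\le P_\varepsilon^2r^2$. Inserting these bounds into Eq. (7) yields the condition (9).

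The amplitudes are entire functions of $t$, with $A_0(0)=1$ and $\dot A_e(0)=-iJ_e\ne0$. Their zeros are therefore isolated, which proves (ii).

### B.IV Preparation Errors with Long-Range Couplings

We use a standard polymer expansion [17,18] and derive the estimates that we need. For complex $|t|\le1/(16\Lambda)$ and $|r|\le1$, define

$$R=e^{-iHt}R_0e^{iHt},\qquad R_0=\prod_i(1-F_i+rF_i).$$

For physical parameters, $\rho_\varepsilon(t)=P_\varepsilon R$. For a subset $W$ of the qubits, let $Z_W$ be the element $\langle\nu|R|\nu\rangle$ computed for $W$ in isolation, with $Z_\emptyset=1$.

Expand $R$ in nested commutators, and group the terms by the set $\gamma$ of pairs whose couplings occur. Since $\|R_0\|\le1$, the contribution of $\gamma$ has norm at most

$$\prod_{\{i,j\}\in\gamma}x_{ij},\qquad x_{ij}=e^{2|tJ_{ij}|}-1.$$

Its computational-basis matrix elements factorise over the connected components of $\gamma$. Moreover, $\sum_jx_{ij}\le e^{1/8}-1<0.1335$.

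Let $S_m$ be the maximum over $i$ of the sum of $\prod_\gamma(2x)$ over connected sets of at most $m$ pairs that touch $i$, with the empty set contributing 1. Removing the pairs at $i$ leaves connected sets attached to the other ends of those pairs. Hence

$$S_{m+1}\le\max_i\prod_j(1+2x_{ij}S_m)\le e^{0.267S_m}.$$

Starting from $S_0=1$, this gives $S_m\le3/2$ for all $m$.

Separating the component that touches $i\in W$, we have

$$Z_W=Z_{W\setminus i}+\sum_\gamma w(\gamma)Z_{W\setminus V(\gamma)}.$$

Here $\gamma$ is nonempty and connected, its vertex set $V(\gamma)$ contains $i$, and $|w(\gamma)|\le\prod_\gamma x$.

We now show by induction on $|W|$ that $|Z_W|\ge|Z_{W\setminus i}|/2>0$. Since $|V(\gamma)|-1\le|\gamma|$, the induction hypothesis gives $|Z_{W\setminus V(\gamma)}|\le2^{|\gamma|}|Z_{W\setminus i}|$. The sum is thus at most $|Z_{W\setminus i}|/2$ in modulus, as required.

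Let $|z\rangle$ and $|z'\rangle$ be basis states that agree with $|\nu\rangle$ outside one bond. In the expansion of $\langle z|R|z'\rangle$, separate the at most two components that touch this bond. If their union is $\gamma$, then they and the bond occupy at most $|\gamma|+2$ qubits. Therefore

$$\left|\frac{\langle z|R|z'\rangle}{\langle\nu|R|\nu\rangle}\right|\le2^2\left(\tfrac32\right)^2=9.\tag{B4}$$

These ratios are holomorphic in $t$ and $r$. This has three consequences for physical parameters.

1. The population of a configuration with one flip, divided by $p_0$, vanishes at $r=0$. By the Schwarz lemma it is at most $9r$, so $\sqrt{p_+p_-}\le\frac92Nrp_0$.

2. The function $\Delta_e/p_0^2$ is one ratio of the form (B4) minus a product of two others, so its modulus is at most 90. It vanishes at $r=0$, where $R$ has rank one. It is even in $r$, because configurations in the Néel sector have an even number of flips. Hence $\Delta_e\le90r^2p_0^2$.

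3. The ratio $c_e/p_0$ vanishes at $t=0$ and has derivative $iJ_e(1-r^2)$ there. Cauchy's estimates and Eq. (10) give
$$\frac{|c_e|}{p_0}\ge(1-r^2)J_{\min}t-\frac{9(16\Lambda t)^2}{1-16\Lambda t}>0.76J_{\min}t.$$

Using $\sqrt{N-1}\le N/2$, the right-hand side of Eq. (7) is at most $9.25Nrp_0<0.72J_{\min}t\,p_0$. This proves (iii).

### B.V Preparation Errors with Nearest-Neighbour Couplings

Local $Z$ rotations allow us to take all $J_{i,i+1}>0$. The Jordan–Wigner transformation [19] gives $H=\sum_{i,j}J_{ij}\varphi_i^\dagger\varphi_j$ with fermionic operators $\varphi_i$.

For odd $i$ and even $j$, write the real singular value decomposition as $J_{ij}=\sum_aU_{ia}\omega_aW_{ja}$. Define the modes $\alpha_a=\sum_iU_{ia}\varphi_i$ and $\beta_a=\sum_jW_{ja}\varphi_j$. Then

$$H=\sum_a\omega_a(\alpha_a^\dagger\beta_a+\beta_a^\dagger\alpha_a),\qquad\sum_iF_i=\sum_a(1-\alpha_a^\dagger\alpha_a+\beta_a^\dagger\beta_a).$$

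Thus $R$ factorises over the pairs of modes $(\alpha_a,\beta_a)$, and in $|\nu\rangle$ every such pair is in the state $10$. Define

$$d(\theta)=\cos^2\theta+r^2\sin^2\theta,\qquad f(\theta)=\frac{(1-r^2)\sin\theta\cos\theta}{d(\theta)},$$

and let $d_a$ and $f_a$ be their values at $\theta=\omega_at$. In pair $a$, the states $10$, $00$, $11$ and $01$ have weights $d_a$, $r$, $r$ and $d_af_a^2+r^2/d_a$. The coherence between $10$ and $01$ is $id_af_a$.

It follows that $p_0=P_\varepsilon\prod_ad_a$. With $\hat\rho=\rho_\varepsilon(t)/p_0$, we also have

$$\langle\nu|\alpha_a^\dagger\hat\rho\,\alpha_b|\nu\rangle=\langle\nu|\beta_a\hat\rho\,\beta_b^\dagger|\nu\rangle=\delta_{ab}\frac r{d_a},\qquad\langle\nu|\hat\rho\,\beta_b^\dagger\alpha_a|\nu\rangle=i\delta_{ab}f_a,$$

$$\langle\nu|\alpha_a^\dagger\beta_b\,\hat\rho\,\beta_{b'}^\dagger\alpha_{a'}|\nu\rangle=\delta_{ab}\delta_{a'b'}f_af_{a'}+\delta_{aa'}\delta_{bb'}\frac{r^2}{d_ad_b}.$$

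Let $p_i$ be the population of $|\nu\rangle$ with qubit $i$ flipped. Transforming back to the sites gives, for the bond $e=\{i,i+1\}$,

$$\frac{p_i}{p_0}=r\,[d(Jt)^{-1}]_{ii},\qquad\frac{|c_e|}{p_0}=\bigl|[f(Jt)]_{i,i+1}\bigr|,\qquad\Delta_e=p_ip_{i+1}.\tag{B5}$$

At $t=\pi/(8J_{\max})$, the spectrum of the matrix $Jt$ lies in $[-\pi/4,\pi/4]$. On this interval,

$$1/d(\theta)\le1+\tan^2\theta\le1+(4\theta/\pi)^2.$$

Together with $[J^2]_{ii}\le2J_{\max}^2$, this gives $p_i\le\frac32rp_0$. The right-hand side of Eq. (7) is therefore at most $\frac32rp_0\bigl(\frac N2+\sqrt{N-1}\bigr)$.

On the same interval, $|f(\theta)-\tan\theta|\le2r^2$. The entries of $J$ and the Taylor coefficients of the tangent are non-negative, so $[\tan(Jt)]_{i,i+1}\ge J_{\min}t$. Hence $|c_e|\ge p_0(J_{\min}t-2r^2)$, which gives the condition (11).

Finally, $d(\theta)\ge\cos^2\theta\ge2^{-(4\theta/\pi)^2}$ on this interval, and $\sum_a\omega_a^2\le(N-1)J_{\max}^2$. These give the stated bound on $p_0$ and complete the proof of (iv).
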